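\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{center}
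    \Large
    \textbf{Closed-Loop Control of Conditional Processes \\
    through a Change of Measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{abstract}
We give a short proof of Jettkant's theorem that open- and closed-loop controls
achieve the same value in Lions' control problem for diffusions conditioned to
stay in a domain. The existing proofs encode survival in a degenerate auxiliary
process, apply the mimicking theorem of Brunick \& Shreve, and then analyse the
resulting process at the boundary. We dispense with all three steps and compare
the two killed diffusions directly, using Girsanov's theorem, an integration by
parts, and the Markov property. The argument works for an arbitrary open set and
requires no continuity of the coefficients.
\end{abstract}

\section{Introduction} \label{sec:introduction}

This article concerns a control problem posed by Lions \cite{lions}, in which a
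diffusion is rewarded conditionally on not having left an open set
$D \subset \R^d$. We adopt the formulation of Jettkant \cite{jettkant}. Let
$(\Omega, \F, \FF, \pr)$ be a filtered probability space, with
$\FF = (\F_t)_{t \geq 0}$ completed as is customary when dealing with strong
solutions. We are given an $\FF$-Brownian motion $W$ in $\R^d$, an
$\F_0$-measurable initial state $\xi \in D$, and a nonempty closed set of actions
$A \subset \R^{d_A}$. We write $\P(D)$ for the probability measures on $D$ with
the weak topology. The state equation is the conditional McKean--Vlasov SDE
\begin{equation} \label{eq:state}
    \d X_t = b(t, X_t, \mu_t, \alpha_t) \, \d t + \sigma \, \d W_t,
    \qquad X_0 = \xi, \qquad \mu_t = \L(X_t \vert \tau > t),
\end{equation}
where $\tau = \inf\{t > 0 : X_t \notin D\}$.

A pair $(\alpha, \mu)$, made up of a progressively measurable process $\alpha$
with values in $A$ and a flow $\mu \in C([0, \infty); \P(D))$, is an
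\textit{admissible} or \textit{open-loop control} if \eqref{eq:state} has a
strong solution $X$ on $[0, \infty)$. This presupposes that $\pr(\tau > t) > 0$
for every $t$. Such a pair earns the reward
\begin{equation} \label{eq:reward}
    J(\alpha, \mu) = \int_0^T
    \ev\bigl[f(t, X_t, \mu_t, \alpha_t) \big\vert \tau > t\bigr] \, \d t + g(\mu_T)
\end{equation}
over the horizon $T > 0$. It is a \textit{closed-loop control} if, in addition,
$\alpha_t = a(t, X_t)$ for some Borel map
$a \colon [0, \infty) \times \R^d \to A$. Let $V$ and $V_{\textup{closed}}$ be
the suprema of $J$ over these two classes. Evidently
$V_{\textup{closed}} \leq V$. Lions asked whether equality holds, even though the
conditioning makes the reward depend on the entire past of $X$. A positive answer
is given in \cite[Theorem 2.4]{jettkant}: every open-loop control can be replaced
by a closed-loop control with the same flow $\mu$ and at least the same reward.
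Our purpose is to give a simpler proof of this theorem. The separate
correspondence with Fleming--Viot dynamics in \cite[Section 3]{jettkant} is not
discussed here.

\subsection{Mimicking a Killed Diffusion}

There is a natural candidate for the closed-loop control. One averages the drift
$\beta_t = b(t, X_t, \mu_t, \alpha_t)$ over the surviving paths located at $x$,
\begin{equation*}
    v(t, x) = \ev[\beta_t \vert X_t = x,\, \tau > t],
\end{equation*}
and selects an action that produces the drift $v(t, x)$ without lowering the
running reward. Under a convexity assumption this step is classical, and we take
it from Haussmann \& Lepeltier \cite{haussmann} and Lacker \cite{lacker}, as does
\cite{jettkant}. The substance of the theorem is that the diffusion $Y$ with drift
$v$, killed on leaving $D$, has the same time marginals as the killed process $X$.

So far this has been deduced from the mimicking theorem of Brunick \& Shreve
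\cite{brunick}, which extends that of Gy\"ongy \cite{gyongy} to degenerate
It\^o processes. Jettkant \cite{jettkant} applies it to the pair formed by $X$ and
the time $X$ has spent outside $\bar{D}$. To read off survival from this pair, one
must show that the diffusion leaves $\bar{D}$ immediately after reaching
$\partial D$, and for this an exterior cone condition is imposed. Carmona \&
Lacker \cite{carmona_lacker}, who independently answered Lions' question for
smooth domains and $b(t, x, m, u) = u$, mimic the stopped process
$X_{\cdot \land \tau}$. They then need a uniqueness theorem for an SDE with
diffusion coefficient $\ind_D$, to ensure that the mimicking process also stops at
the boundary. Stopped processes had been used in a similar way by Campi, Ghio \&
Livieri \cite{campi_ghio} and by Hambly \& Jettkant \cite[Appendix A.4]{hambly}.

Our starting point is that there is no process left to construct. The diffusion
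$Y$ exists by standard theory, and its law is that of $X$ under an equivalent
measure $\qr$. If $F$ is the indicator of surviving until time $t$ and ending in a
given set, we therefore have to show that $\ev F = \ev^{\qr} F$. By Girsanov's
theorem the difference is $\ev^{\qr}[F \int_0^t H_s \cdot \d B_s]$, where $B$ is a
$\qr$-Brownian motion and $H_s$ is a multiple of
$\sigma^{-1}(\beta_s - v(s, X_s))$. We write the stochastic integral as a limit of
averages of the products $H_s \cdot (B_{s + \epsilon} - B_s)$. Each of these is
exactly orthogonal to $F$: the Markov property reduces everything that happens
after time $s$ to a function of $X_s$, and on $\{\tau > s\}$ the choice of $v$
makes $H_s$ orthogonal to all such functions. The boundary of $D$ plays no role.

The closest precedent in method is the duality argument of Borkar \cite{borkar};
see also Athreya, Borkar \& Gadhiwala \cite[Theorem 2.4]{athreya}. There,
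marginals are compared by evaluating a solution of the backward Kolmogorov
equation for $Y$ along $X$. Our proof is a probabilistic form of this duality, in
which the correlation of $F$ with a Brownian increment stands in for the gradient
of that solution, so that no regularity theory is needed. The approximation of the
stochastic integral is the forward regularisation of Russo \& Vallois
\cite{russo}. The way we use the Markov property is an elementary substitute for
the principle that Markovian martingales have Markovian integrands, for which see
\c{C}inlar, Jacod, Protter \& Sharpe \cite{cinlar}. Finally, changes of measure
have been used to avoid the irregularity of the exit time by Campi \& Fischer
\cite{campi_fischer} for mean-field games with absorption, and by Carmona, Tangpi
\& Zhang \cite{carmona_tangpi} to derive a maximum principle.

\section{From Open- to Closed-Loop Controls} \label{sec:equivalence}

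The goal of this section is Theorem \ref{thm:main}. We first list the hypotheses,
all of which are contained in \cite[Assumptions 2.1 and 2.2]{jettkant} and the
standing convention that precedes them.

\begin{assumption} \label{ass:coefficients}
The maps $(b, f) \colon [0, \infty) \times \R^d \times \P(D) \times A \to
\R^d \times \R$ and $g \colon \P(D) \to \R$ are bounded and Borel measurable,
$b(t, \cdot) = 0$ for $t > T$, and the matrix $\sigma \in \R^{d \times d}$ is
invertible.
\end{assumption}

\begin{assumption} \label{ass:convex}
For each $(t, x, m) \in [0, T] \times D \times \P(D)$, the following subset of
$\R^d \times \R$ is closed and convex:
\begin{equation*}
    K(t, x, m) = \bigl\{(b(t, x, m, u), z) : u \in A,\ z \leq f(t, x, m, u)\bigr\}.
\end{equation*}
\end{assumption}

Besides basic measure theory and stochastic calculus, we quote two classical
results.
\begin{enumerate}[label=(\Alph*)]
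    \item \label{it:strong} \textit{Strong existence}
    (Veretennikov \cite[Theorem 1]{veretennikov}). If
    $v \colon [0, \infty) \times \R^d \to \R^d$ is bounded and Borel and $\sigma$
    is invertible, then there is a strong solution to
    \begin{equation} \label{eq:markov_sde}
        \d Y_t = v(t, Y_t) \, \d t + \sigma \, \d W_t, \qquad Y_0 = \xi.
    \end{equation}
    \item \label{it:selection} \textit{Measurable selection} (Jankov and von
    Neumann, see \cite[Theorems 18.1 and 21.10]{kechris}). Let $\rho$ be a finite
    measure on a standard Borel space $E$ and let $\Gamma \subset E \times A$ be a
    Borel set whose projection is all of $E$. Then there is a Borel map
    $a \colon E \to A$ with $(e, a(e)) \in \Gamma$ for $\rho$-a.e.\@ $e$.
\end{enumerate}
We also use the textbook facts that the law of a solution to
\eqref{eq:markov_sde} is determined by its initial law and that every solution is
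Markov with respect to $\FF$. Both follow from Girsanov's theorem, as we recall in
Lemma \ref{lem:markov}.

The following proposition is the core of the proof.

\begin{proposition} \label{prop:mimicking}
Let $D$ be open, $\sigma$ invertible, and $\beta$ a bounded progressively
measurable process. Let $\tau$ be the exit time from $D$ of
$X_t = \xi + \int_0^t \beta_s \, \d s + \sigma W_t$. Suppose that
$v \colon [0, \infty) \times \R^d \to \R^d$ is bounded and Borel and that, for
a.e.\@ $s \geq 0$,
\begin{equation} \label{eq:projection}
    \ev\bigl[\ind_{\{\tau > s\}} \bigl(\beta_s - v(s, X_s)\bigr) \big\vert X_s\bigr]
    = 0 \quad \text{a.s.}
\end{equation}
If $Y$ solves \eqref{eq:markov_sde} and $\tau'$ is its exit time from $D$, then
\begin{equation*}
    \pr(X_t \in \cdot,\, \tau > t) = \pr(Y_t \in \cdot,\, \tau' > t)
    \qquad \text{for all } t \geq 0.
\end{equation*}
\end{proposition}

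\begin{proof}
Fix $t \geq 0$ and a Borel set $C \subset \R^d$. Put $S = t + 1$ and
\begin{equation*}
    F = \ind_{\{X_t \in C,\, \tau > t\}}, \qquad
    \Delta = \ev F - \pr(Y_t \in C,\, \tau' > t).
\end{equation*}
We have to show that $\Delta = 0$.

\textit{Step 1: Change of measure.} For $s \in [0, S]$, let
$\theta_s = \sigma^{-1}(\beta_s - v(s, X_s))$ and
\begin{equation*}
    B_s = W_s + \int_0^s \theta_r \, \d r, \qquad
    Z_s = \exp\biggl(\int_0^s \theta_r \cdot \d W_r
    + \frac{1}{2} \int_0^s \lvert \theta_r \rvert^2 \, \d r\biggr).
\end{equation*}
As $\theta$ is bounded, Girsanov's theorem shows that
$\d \qr = Z_S^{-1} \, \d \pr$ is a probability measure, equal to $\pr$ on $\F_0$,
under which $B$ is an $\FF$-Brownian motion on $[0, S]$. Since
\begin{equation} \label{eq:under_q}
    \d X_s = v(s, X_s) \, \d s + \sigma \, \d B_s,
\end{equation}
uniqueness in law gives $\pr(Y_t \in C,\, \tau' > t) = \ev^{\qr} F$. Moreover,
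$Z_s$ is the density of $\pr$ with respect to $\qr$ on $\F_s$, and it satisfies
$\d Z_s = Z_s \theta_s \cdot \d B_s$ and
$\ev^{\qr} Z_s^2 \leq \exp(s \lVert \theta \rVert_{\infty}^2)$. Set
$H_s = Z_s \theta_s$ for $s \in [0, t]$ and $H_s = 0$ for all other $s \in \R$.
Then $H \in L^2(\d s \otimes \qr)$ and
\begin{equation} \label{eq:difference}
    \Delta = \ev^{\qr}[F (Z_t - 1)]
    = \ev^{\qr}\biggl[F \int_0^S H_s \cdot \d B_s\biggr].
\end{equation}

\textit{Step 2: Averaging in time.} For $\epsilon \in (0, 1)$, the process
$H^{\epsilon}_s = \frac{1}{\epsilon} \int_{s - \epsilon}^s H_r \, \d r$ is
adapted and absolutely continuous, and it vanishes at $s = 0$ and $s = S$.
Integrating by parts,
\begin{equation*}
    \int_0^S H^{\epsilon}_s \cdot \d B_s
    = \frac{1}{\epsilon} \int_0^S (H_{s - \epsilon} - H_s) \cdot B_s \, \d s
    = \frac{1}{\epsilon} \int_0^t H_s \cdot (B_{s + \epsilon} - B_s) \, \d s.
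\end{equation*}
Translations are continuous in $L^2$, so $H^{\epsilon} \to H$ in
$L^2(\d s \otimes \qr)$ as $\epsilon \to 0$. Hence, by It\^o's isometry and
Fubini's theorem, \eqref{eq:difference} becomes
\begin{equation} \label{eq:limit}
    \Delta = \lim_{\epsilon \to 0} \frac{1}{\epsilon} \int_0^t
    \ev^{\qr}\bigl[F \, H_s \cdot (B_{s + \epsilon} - B_s)\bigr] \, \d s.
\end{equation}

\textit{Step 3: Markov property.} Fix $\epsilon \in (0, 1)$ and a time
$s \in [0, t]$ at which \eqref{eq:projection} holds. As $D$ is open and $X$ is
continuous, $\tau > s$ means that $X_r \in D$ for all $r \in [0, s]$. Thus
\begin{equation} \label{eq:factorisation}
    F = \ind_{\{\tau > s\}} G, \qquad
    G = \ind_{\{X_t \in C,\ X_r \in D \text{ for all } r \in [s, t]\}}.
\end{equation}
Both $G$ and, by \eqref{eq:under_q}, the increment $B_{s + \epsilon} - B_s$ are
functions of $(X_r)_{r \in [s, S]}$. Since $X$ is Markov under $\qr$, there is a
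Borel function $h \colon \R^d \to \R^d$, which we may take to be bounded by
$\ev^{\qr} \lvert B_{\epsilon} \rvert$, such that
$\ev^{\qr}[G (B_{s + \epsilon} - B_s) \vert \F_s] = h(X_s)$. Conditioning on
$\F_s$ and then returning to $\pr$, we obtain
\begin{equation*}
    \ev^{\qr}\bigl[F \, H_s \cdot (B_{s + \epsilon} - B_s)\bigr]
    = \ev^{\qr}\bigl[Z_s \ind_{\{\tau > s\}} \theta_s \cdot h(X_s)\bigr]
    = \ev\bigl[\ind_{\{\tau > s\}} \theta_s \cdot h(X_s)\bigr] = 0,
\end{equation*}
where the last equality follows from \eqref{eq:projection}. So the integrand in
\eqref{eq:limit} vanishes for a.e.\@ $s$, and $\Delta = 0$.
\end{proof}

It remains to find a feedback function whose drift satisfies
\eqref{eq:projection} and which does not lower the reward.

\begin{theorem} \label{thm:main}
Let $D \subset \R^d$ be any open set and let Assumptions \ref{ass:coefficients}
and \ref{ass:convex} hold. To every admissible control $(\alpha, \mu)$ there
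corresponds a closed-loop control $(\tilde{\alpha}, \mu)$, with the same flow
$\mu$, for which $J(\tilde{\alpha}, \mu) \geq J(\alpha, \mu)$. Consequently,
$V_{\textup{closed}} = V$.
\end{theorem}

\begin{proof}
Let $X$ and $\tau$ be as in \eqref{eq:state} and write
$\beta_t = b(t, X_t, \mu_t, \alpha_t)$. Define a finite measure on
$[0, T] \times D \times A$ by
\begin{equation*}
    \pi(\d t, \d x, \d u)
    = \pr(X_t \in \d x,\, \alpha_t \in \d u \vert \tau > t) \, \d t.
\end{equation*}
Its marginal on $[0, T] \times D$ is $\rho(\d t, \d x) = \mu_t(\d x) \, \d t$.
Disintegrate $\pi = \rho(\d t, \d x) \, q(t, x; \d u)$, with $q$ a Borel
probability kernel, and set
\begin{equation*}
    (\bar{b}, \bar{f})(t, x) = \int_A (b, f)(t, x, \mu_t, u) \, q(t, x; \d u).
\end{equation*}
This is an average of points of the closed convex set $K(t, x, \mu_t)$, so it lies
in that set. In other words, for every $(t, x) \in [0, T] \times D$ there is some
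$u \in A$ with
\begin{equation} \label{eq:selection}
    b(t, x, \mu_t, u) = \bar{b}(t, x), \qquad f(t, x, \mu_t, u) \geq \bar{f}(t, x).
\end{equation}
The triples $(t, x, u)$ satisfying \eqref{eq:selection} form a Borel set. By
\ref{it:selection}, there is a Borel map $a$ such that $u = a(t, x)$ satisfies
\eqref{eq:selection} for $\rho$-a.e.\@ $(t, x)$. Extend $a$ to
$[0, \infty) \times \R^d$ by a fixed element of $A$ and put
$v(t, x) = b(t, x, \mu_t, a(t, x))$.

Let us check \eqref{eq:projection}. For Borel sets $I \subset [0, T]$ and
$C \subset D$,
\begin{equation*}
    \int_I \ev\bigl[\ind_C(X_t) \bigl(\beta_t - v(t, X_t)\bigr)
    \big\vert \tau > t\bigr] \, \d t
    = \int_{I \times C} (\bar{b} - v) \, \d \rho = 0.
\end{equation*}
Thus, for each $C$, the integrand on the left vanishes for a.e.\@ $t \in [0, T]$.
Letting $C$ range over a countable algebra that generates the Borel sets of $D$,
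we find a single null set of times outside of which it vanishes for all $C$. This
proves \eqref{eq:projection} on $[0, T]$. After time $T$, both $\beta$ and $v$ are
zero.

Now let $Y$ be the strong solution to \eqref{eq:markov_sde} provided by
\ref{it:strong}, let $\tau'$ be its exit time from $D$, and set
$\tilde{\alpha}_t = a(t, Y_t)$. Proposition \ref{prop:mimicking} yields
$\pr(\tau' > t) = \pr(\tau > t) > 0$ and $\L(Y_t \vert \tau' > t) = \mu_t$ for all
$t \geq 0$. Hence $Y$ solves \eqref{eq:state} for the pair
$(\tilde{\alpha}, \mu)$, which is therefore a closed-loop control. Finally, by
\eqref{eq:selection},
\begin{equation*}
    J(\tilde{\alpha}, \mu)
    = \int f\bigl(t, x, \mu_t, a(t, x)\bigr) \, \rho(\d t, \d x) + g(\mu_T)
    \geq \int \bar{f} \, \d \rho + g(\mu_T) = J(\alpha, \mu).
\end{equation*}
Taking the supremum over $(\alpha, \mu)$ gives $V_{\textup{closed}} \geq V$.
\end{proof}

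\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.4]{jettkant}. That result assumes
in addition that $D$ is bounded and satisfies the Poincar\'e--Zaremba cone
condition, that $b$ is Lipschitz in the measure and continuous in the action, and
that $f$ is upper semicontinuous in the action. The geometry of $D$ is irrelevant
for us because killing enters Proposition \ref{prop:mimicking} only through the
factorisation \eqref{eq:factorisation}. Like \cite[Theorem 2.4]{jettkant}, our
statement is for bounded drifts. For the passage to square-integrable controls
when $b(t, x, m, u) = u$ and $\partial D$ is smooth, we refer to
\cite[Section 4]{carmona_lacker}.
\end{remark}

\begin{remark}
Let us compare the prerequisites of the proofs. Girsanov's theorem, uniqueness in
law, Veretennikov's theorem, and a measurable selection theorem are all used in
\cite{jettkant} as well. Here \ref{it:strong} serves only to place $Y$ on the given
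probability space, as the definition of admissibility demands, and the proof of
Proposition \ref{prop:mimicking} uses neither \ref{it:strong} nor
\ref{it:selection}. That proof replaces the theorem of Brunick \& Shreve
\cite{brunick}, which rests on a lengthy construction of concatenated measures and
a passage to a weak limit. It also replaces the enlargement of the state, the
boundary analysis of \cite[Proposition A.3]{jettkant} or
\cite[Section 3]{carmona_lacker}, and the final identification of the auxiliary
process with a nondegenerate diffusion up to its exit time.
\end{remark}

\appendix

\section{Diffusions with Bounded Drift}

To keep the article self-contained, we include the standard derivation of the two
properties of SDE \eqref{eq:markov_sde} used in Steps 1 and 3 above.

\begin{lemma} \label{lem:markov}
Let $v$ be bounded and Borel and let $\sigma$ be invertible. On any filtered
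probability space with an $\FF$-Brownian motion $W$, let $Y$ be a continuous
adapted process with $\d Y_r = v(r, Y_r) \, \d r + \sigma \, \d W_r$ on $[0, S]$.
Then the law of $Y$ is determined by that of $Y_0$. Moreover, if $s \in [0, S]$
and $U$ is an integrable Borel function of $(Y_r)_{r \in [s, S]}$, then
$\ev[U \vert \F_s]$ is a.s.\@ a Borel function of $Y_s$.
\end{lemma}

\begin{proof}
Put $c = \sigma^{-1} v$ and $N = \sigma^{-1}(Y - Y_0)$. For a continuous adapted
process $y$ on $[s, S]$, write
\begin{equation*}
    L_s(y) = \exp\biggl(\int_s^S c(r, y_r) \cdot \d N_r
    - \frac{1}{2} \int_s^S \lvert c(r, y_r) \rvert^2 \, \d r\biggr).
\end{equation*}
By Girsanov's theorem, $N$ is an $\FF$-Brownian motion under the probability
measure $\d \pr_0 = L_0(Y)^{-1} \, \d \pr$. On $[s, S]$, the process $Y$ is
obtained by substituting $x = Y_s$ in $Y^x_r = x + \sigma (N_r - N_s)$, and the
increments $N_r - N_s$ are independent of $\F_s$ under $\pr_0$. For a bounded
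Borel function $\Psi$ on $C([s, S]; \R^d)$, Bayes' formula therefore gives
\begin{equation*}
    \ev[\Psi(Y) \vert \F_s] = \ev^{\pr_0}[\Psi(Y) L_s(Y) \vert \F_s] = \psi(Y_s),
    \qquad \psi(x) = \ev^{\pr_0}[\Psi(Y^x) L_s(Y^x)].
\end{equation*}
This is the second assertion for bounded $U$, and truncation extends it to
integrable $U$. The function $\psi$ is an integral against Wiener measure that
depends only on $\Psi$, $v$, $\sigma$, $s$, and $S$. Taking $s = 0$ thus proves
the first assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{athreya}
S.~Athreya, V.~S.~Borkar, and N.~Gadhiwala.
Controlled martingale problems and their Markov mimics.
arXiv:2309.00488, 2023.

\bibitem{borkar}
V.~S.~Borkar.
A remark on the attainable distributions of controlled diffusions.
\textit{Stochastics} 18 (1986), 17--23.

\bibitem{brunick}
G.~Brunick and S.~Shreve.
Mimicking an It\^o process by a solution of a stochastic differential equation.
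\textit{Ann. Appl. Probab.} 23 (2013), 1584--1628.

\bibitem{campi_fischer}
L.~Campi and M.~Fischer.
$N$-player games and mean-field games with absorption.
\textit{Ann. Appl. Probab.} 28 (2018), 2188--2242.

\bibitem{campi_ghio}
L.~Campi, M.~Ghio, and G.~Livieri.
$N$-player games and mean-field games with smooth dependence on past absorptions.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1901--1939.

\bibitem{carmona_lacker}
R.~Carmona and D.~Lacker.
Mimicking and conditional control with hard killing.
arXiv:2409.10650, 2024.

\bibitem{carmona_tangpi}
R.~Carmona, L.~Tangpi, and K.~Zhang.
Conditional McKean--Vlasov control.
arXiv:2510.06543, 2025.

\bibitem{cinlar}
E.~\c{C}inlar, J.~Jacod, P.~Protter, and M.~J.~Sharpe.
Semimartingales and Markov processes.
\textit{Z. Wahrsch. Verw. Gebiete} 54 (1980), 161--219.

\bibitem{gyongy}
I.~Gy\"ongy.
Mimicking the one-dimensional marginal distributions of processes having an It\^o
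differential.
\textit{Probab. Theory Relat. Fields} 71 (1986), 501--516.

\bibitem{hambly}
B.~Hambly and P.~Jettkant.
Semilinear BSPDEs and applications to McKean--Vlasov control with killing.
arXiv:2312.13468, 2023.

\bibitem{haussmann}
U.~G.~Haussmann and J.-P.~Lepeltier.
On the existence of optimal controls.
\textit{SIAM J. Control Optim.} 28 (1990), 851--902.

\bibitem{jettkant}
P.~Jettkant.
Control of conditional processes and Fleming--Viot dynamics.
arXiv:2409.15195, 2024.

\bibitem{kechris}
A.~S.~Kechris.
\textit{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{lacker}
D.~Lacker.
Limit theory for controlled McKean--Vlasov dynamics.
\textit{SIAM J. Control Optim.} 55 (2017), 1641--1672.

\bibitem{lions}
P.-L.~Lions.
\'Equations de HJB et extensions de la th\'eorie classique du contr\^ole
stochastique.
Lectures at the Coll\`ege de France, 2016.

\bibitem{russo}
F.~Russo and P.~Vallois.
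Forward, backward and symmetric stochastic integration.
\textit{Probab. Theory Relat. Fields} 97 (1993), 403--421.

\bibitem{veretennikov}
A.~Yu.~Veretennikov.
On strong solutions and explicit formulas for solutions of stochastic integral
equations.
\textit{Math. USSR Sb.} 39 (1981), 387--403.

\end{thebibliography}

\end{document}
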